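\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Bernoulli marginals occur exactly in any free action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorem of Ab\'{e}rt and Weiss that
a free probability measure preserving action of a countably infinite group
weakly contains all Bernoulli actions.

By repeatedly cutting sets in prescribed proportions, we build a partition
whose translates by a given finite set of group elements are exactly
independent. The same construction yields Tucker-Drob's strengthening of the
theorem.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a countably infinite group and $f$ is a probability
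measure preserving (p.m.p.) action of $\Gamma$ on a standard Borel probability
space $(X,\mu)$. We abbreviate $f_{\gamma}(x)$ to $\gamma x$, and call $f$
\emph{free} when almost every point has trivial stabilizer.

Let $g$ be another p.m.p.\ action of $\Gamma$, on $(Y,\lambda)$. In the
terminology of Kechris \cite{kechris}, $f$ \emph{weakly contains} $g$ when,
given measurable sets $Y_{1},\ldots,Y_{N}\subseteq Y$, a finite set
$S\subseteq\Gamma$ and $\varepsilon>0$, one can find Borel sets
$X_{1},\ldots,X_{N}\subseteq X$ with
\[
\left\vert \mu(\gamma X_{i}\cap X_{j})-\lambda(g_{\gamma}Y_{i}\cap
Y_{j})\right\vert <\varepsilon\qquad\text{for all }i,j\leq N\text{ and }
\gamma\in S.
\]
Two actions are \emph{weakly equivalent} when each weakly contains the other.
The \emph{Bernoulli action} over a probability space $(K,\kappa)$ is the shift
$(g_{\gamma}\omega)(t)=\omega(t\gamma)$ on $(K^{\Gamma},\kappa^{\Gamma})$.
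Factors of Bernoulli actions are known as \emph{factors of i.i.d.}

Our aim is a simple proof of the following result \cite[Theorem 1]{aw}.

\begin{theorem}[Ab\'{e}rt--Weiss]
\label{main}A free p.m.p.\ action of a countably infinite group $\Gamma$
weakly contains all Bernoulli actions of $\Gamma$. Consequently, any two free
factors of i.i.d.\ of $\Gamma$ are weakly equivalent.
\end{theorem}

The problem is to color $X$ so that, for a given finite $F\subseteq\Gamma$ and
a random point $x$, the colors of the points $\gamma x$ ($\gamma\in F$) are
nearly independent. It turns out to be easier to make them exactly independent.

\begin{theorem}
\label{exact}Suppose that $f$ is free. For every nonempty finite
$F\subseteq\Gamma$ and every probability vector $(p_{1},\ldots,p_{d})$ there is
a Borel coloring $\phi:X\rightarrow\{1,\ldots,d\}$ such that
\[
\mu\left(\left\{x\mid\phi(\gamma x)=\alpha(\gamma)\text{ for all }
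\gamma\in F\right\}\right)=\prod_{\gamma\in F}p_{\alpha(\gamma)}
\]
for each $\alpha:F\rightarrow\{1,\ldots,d\}$.
\end{theorem}

The construction is greedy. Divide $X$ into countably many layers, none of
which meets any set $Fx$ twice, and color the layers in order. To color a
layer, sort its points by what they see around them so far, and cut each class
in the proportions $p_{1},\ldots,p_{d}$. The points of $Fx$ then receive their
colors one at a time, and each color is independent of the earlier ones.

Ab\'{e}rt and Weiss instead color the cells of a fine partition of a compact
model at random. They discard the points and the pairs of points whose
$F$-translates are not well separated, estimate the mean and variance of the
frequency of each pattern, and apply Chebyshev's inequality. See also the survey
\cite{bk}. Random colorings also underlie the extensions by R.~Tucker-Drob
\cite{td} and by H.~Hatami, L.~Lov\'{a}sz and B.~Szegedy \cite{hls}, and the
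pointwise versions that A.~Bernshteyn \cite{pointwise} obtained from the
Lov\'{a}sz Local Lemma. The proof below uses no auxiliary randomness, moments or
compactness. Its only error term comes from approximating measurable sets by
cylinders, in the routine passage from Theorem \ref{exact} to Theorem
\ref{main}.

The closest earlier argument that we know is S.~Popa's incremental patching. It
produces Bernoulli actions inside ultraproducts \cite[Theorem 0.3]{popa} by
assembling an approximately independent unitary from small pieces, while
controlling the accumulated error. Working through the classes of a proper Borel
coloring in order is a standard device, going back to A.~Kechris, S.~Solecki and
S.~Todorcevic \cite{kst}. Bernshteyn \cite{continuous} combined it with the
method of conditional probabilities, and a related derandomization on finite
windows appears in \cite[Lemma 12.3]{en}. That method selects one favorable
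color for each local picture, whereas we use all the colors, in their correct
proportions. For $\Gamma=\mathbb{Z}$, the exact realization of finite marginals
is a classical subject; see \cite{gk}, \cite{kieffer} and \cite{ap}. We have not
found Theorem \ref{exact} for general groups in the literature.

Our coloring is automatically independent of the layers. This gives a short
proof of a stronger result, due to Tucker-Drob \cite[Corollary 1.6]{td}.

\begin{corollary}[Tucker-Drob]
\label{product}If $f$ is free and $g$ is a Bernoulli action of $\Gamma$, then
the diagonal action $f\times g$ is weakly equivalent to $f$.
\end{corollary}

Section \ref{windows} contains the complete proofs of Theorems \ref{main} and
\ref{exact}, and Section \ref{products} derives Corollary \ref{product}. None of
the works cited above is needed for the proofs.

\section{Exact marginals of i.i.d.\ actions \label{windows}}

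We begin with the standard reduction to finitely many coordinates and colors
(compare \cite[Lemma 5]{aw}).

\begin{lemma}
\label{reduction}Theorem \ref{exact} implies Theorem \ref{main}.
\end{lemma}

\noindent\textbf{Proof.} Let $f$ be free, let $g$ be the Bernoulli action over
an arbitrary probability space $(K,\kappa)$, and write
$\lambda=\kappa^{\Gamma}$. Given $Y_{1},\ldots,Y_{N}$, $S$ and $\varepsilon$,
choose finite unions $Z_{i}$ of measurable cylinder rectangles with
$\lambda(Y_{i}\vartriangle Z_{i})<\varepsilon/2$. These involve only finitely
many coordinates and finitely many subsets of $K$. So there are a finite set
$T\subseteq\Gamma$ containing the identity, a measurable map
$q:K\rightarrow\{1,\ldots,d\}$ and sets $D_{i}\subseteq\{1,\ldots,d\}^{T}$ with
\[
Z_{i}=\left\{\omega\mid(q(\omega(t)))_{t\in T}\in D_{i}\right\}.
\]
Take $\phi$ from Theorem \ref{exact}, for $F=T\cup TS^{-1}$ and
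$p_{a}=\kappa(q^{-1}(a))$, and put
\[
X_{i}=\left\{x\mid(\phi(tx))_{t\in T}\in D_{i}\right\}.
\]
The vectors $(\phi(tx))_{t\in F}$ and $(q(\omega(t)))_{t\in F}$ have the same
distribution. For $\gamma\in S$, the sets $\gamma X_{i}\cap X_{j}$ and
$g_{\gamma}Z_{i}\cap Z_{j}$ are defined by the same condition on these vectors.
Hence $\mu(\gamma X_{i}\cap X_{j})=\lambda(g_{\gamma}Z_{i}\cap Z_{j})$, which
differs from $\lambda(g_{\gamma}Y_{i}\cap Y_{j})$ by less than $\varepsilon$.
Thus $f$ weakly contains $g$.

Pulling sets back along a factor map shows that $f$ also weakly contains every
factor of $g$. In particular, two free factors of i.i.d.\ weakly contain each
other. $\square$\bigskip

From now on $f$ is free. We remove an invariant null set to make all
stabilizers trivial, and regard $X$ as a Borel subset of $[0,1]$. Orbits are
infinite and $\mu$ is invariant, so points have measure zero. For a Borel set
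$C\subseteq X$, the function $s\mapsto\mu(C\cap[0,s])$ is therefore continuous,
and $C$ can be cut into Borel pieces of measures
$p_{1}\mu(C),\ldots,p_{d}\mu(C)$.

The layers are provided by a familiar fact (compare \cite{kst}).

\begin{lemma}
\label{layers}For every nonempty finite $F\subseteq\Gamma$ there is a Borel map
$c:X\rightarrow\{1,2,\ldots\}$ such that, for each $x\in X$, the numbers
$c(\gamma x)$ $(\gamma\in F)$ are distinct.
\end{lemma}

\noindent\textbf{Proof.} Enumerate the open intervals with rational endpoints as
$I_{1},I_{2},\ldots$ and let $c(x)$ be the least $n$ with
$I_{n}\cap FF^{-1}x=\{x\}$. As $FF^{-1}$ is finite and contains the identity,
$c$ is well defined and Borel. If $\gamma,\gamma^{\prime}\in F$ and
$c(\gamma x)=c(\gamma^{\prime}x)=n$, then
$\gamma^{\prime}x\in I_{n}\cap FF^{-1}\gamma x=\{\gamma x\}$, so
$\gamma^{\prime}=\gamma$ by freeness. $\square$\bigskip

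\noindent\textbf{Proof of Theorem \ref{exact}.} Take $c$ from Lemma
\ref{layers}. We define $\phi$ on the layers $B_{n}=c^{-1}(n)$ by recursion on
$n$. Suppose that the layers before $B_{n}$ have been colored. The \emph{type}
of a point $y\in B_{n}$ records, for each $\delta\in FF^{-1}$, the number
$c(\delta y)$ and, if this number is less than $n$, the color $\phi(\delta y)$.
Types divide $B_{n}$ into countably many Borel classes. Cut each class in the
proportions $p_{1},\ldots,p_{d}$ and give the $a$-th piece the color $a$. This
defines a Borel map $\phi$ on all of $X$, and
\begin{equation}
\mu(C\cap\phi^{-1}(a))=p_{a}\,\mu(C)\quad\text{whenever }C\subseteq B_{n}
\text{ is a union of classes.}\label{cut}
\end{equation}

Now fix $\alpha$. Partition $X$ into countably many parts according to the value
of $(c(\gamma x))_{\gamma\in F}$, and let $A$ be one of the parts. By the choice
of $c$, we can list $F$ as $\gamma_{1},\ldots,\gamma_{k}$ so that the values
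$n_{j}=c(\gamma_{j}x)$ on $A$ satisfy $n_{1}<\cdots<n_{k}$. Put $A_{0}=A$ and
\[
A_{j}=\left\{x\in A_{j-1}\mid\phi(\gamma_{j}x)=\alpha(\gamma_{j})\right\}
\qquad(1\leq j\leq k).
\]
A point $y$ lies in $\gamma_{j}A_{j-1}$ exactly when
\[
c(\gamma_{i}\gamma_{j}^{-1}y)=n_{i}\ \text{ for }i\leq k\qquad\text{and}\qquad
\phi(\gamma_{i}\gamma_{j}^{-1}y)=\alpha(\gamma_{i})\ \text{ for }i<j.
\]
The first condition with $i=j$ places $y$ in $B_{n_{j}}$. Since $n_{i}<n_{j}$
for $i<j$, the type of $y$ decides whether all the conditions hold. So
(\ref{cut}) applies to $C=\gamma_{j}A_{j-1}$, and the invariance of $\mu$ gives
\[
\mu(A_{j})=\mu\left(\gamma_{j}A_{j-1}\cap\phi^{-1}(\alpha(\gamma_{j}))\right)
=p_{\alpha(\gamma_{j})}\,\mu(A_{j-1}).
\]
Applying this for $j=1,\ldots,k$ yields
\begin{equation}
\mu\left(\left\{x\in A\mid\phi(\gamma x)=\alpha(\gamma)\text{ for all }
\gamma\in F\right\}\right)=\mu(A)\prod_{\gamma\in F}p_{\alpha(\gamma)}.
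\label{relative}
\end{equation}
Summing over the parts $A$ proves Theorem \ref{exact}, and with it Theorem
\ref{main}. $\square$

\section{Products and weak equivalence \label{products}}

Equation (\ref{relative}) says more than we have used: the vector
$(\phi(tx))_{t\in F}$ is independent of the vector $(c(tx))_{t\in F}$. Moreover,
$c$ may be any map with the property stated in Lemma \ref{layers}.\bigskip

\noindent\textbf{Proof of Corollary \ref{product}.} The action $f\times g$
weakly contains its factor $f$. For the converse, let
$Y_{1},\ldots,Y_{N}\subseteq X\times K^{\Gamma}$, $S$ and $\varepsilon$ be
given. Approximating by rectangles, as in Lemma \ref{reduction} and with the
same notation, we find sets
\[
Z_{i}=\left\{(x,\omega)\mid\left(r(x),(q(\omega(t)))_{t\in T}\right)\in
D_{i}\right\}
\]
with $(\mu\times\lambda)(Y_{i}\vartriangle Z_{i})<\varepsilon/2$. Here
$r:X\rightarrow\{1,\ldots,m\}$ is Borel and
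$D_{i}\subseteq\{1,\ldots,m\}\times\{1,\ldots,d\}^{T}$.

Let $F=T\cup TS^{-1}$ and $p_{a}=\kappa(q^{-1}(a))$, and take $c$ from Lemma
\ref{layers}. The value of $mc+r$ determines both $c$ and $r$, so we may
construct $\phi$ with $mc+r$ in place of $c$. By (\ref{relative}), the
distribution of $(r(tx),\phi(tx))_{t\in F}$ under $\mu$ then equals that of
$(r(tx),q(\omega(t)))_{t\in F}$ under $\mu\times\lambda$. Hence the sets
\[
X_{i}=\left\{x\mid\left(r(x),(\phi(tx))_{t\in T}\right)\in D_{i}\right\}
\]
satisfy
$\mu(\gamma X_{i}\cap X_{j})=(\mu\times\lambda)((f\times g)_{\gamma}Z_{i}\cap
Z_{j})$ for $\gamma\in S$. Replacing $Z_{i},Z_{j}$ by $Y_{i},Y_{j}$ changes the
right side by less than $\varepsilon$, so $f$ weakly contains $f\times g$.
$\square$

\end{document}
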